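\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\DD}{\mathbb D}
\newcommand{\Pder}{P^{\mathrm{der}}}

\begin{document}
\title[Big derivatives and Ext-branching laws]{On big derivatives and a conjecture on Ext-branching laws for Arthur type representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ and $\pi'$ be Arthur type representations of $\mathrm{GL}_{n+1}(F)$ and $\mathrm{GL}_n(F)$ for a non-Archimedean local field $F$. Chan conjectured that $\Ext^i_{\mathrm{GL}_n(F)}(\pi,\pi')$ is the direct sum of the Ext-groups between the Bernstein--Zelevinsky derivatives of $\pi$ and $\pi'$. We show that the conjecture is true for $n\leq 3$ and false for every $n\geq 4$. It fails in each degree $i\geq 1$, and the error is unbounded. For an infinite family of counterexamples we determine both sides in all degrees. The main ingredient is a computation of higher big derivatives, in which a non-split self-extension produces the cancellation that the conjecture excludes.
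\end{abstract}

\section{Introduction}

Let $F$ be a non-Archimedean local field and let $G_n=\mathrm{GL}_n(F)$. Prasad \cite{Pr18} proposed to study the groups $\Ext^i_{G_n}(\pi,\pi')$ for irreducible representations $\pi$ of $G_{n+1}$ and $\pi'$ of $G_n$. For generic representations they vanish in positive degrees \cite{CS21}. For Arthur type representations, degree zero is the subject of the non-tempered Gan--Gross--Prasad conjecture \cite{GGP20}, proved in one direction by Gurevich \cite{Gu22} and in full by Chan \cite{Ch22}. The higher degrees, asked about in \cite[Remark 5.8]{GGP20}, are much less understood.

We first recall the conjectural formula for them. Write $\pi^{(k)}$ and ${}^{(k)}\pi$ for the right and left derivatives of $\pi$, and put $\pi^{[k]}=\nu^{1/2}\pi^{(k)}$, where $\nu=|\det|_F$.

\begin{conjecture}[{\cite[Conjecture 7.1]{Ch22}}] \label{conj}
Let $\pi$ and $\pi'$ be Arthur type representations of $G_{n+1}$ and $G_n$. Then, for all $i$,
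\[ \Ext^i_{G_n}(\pi,\pi')\cong\bigoplus_{k=1}^{n+1}\Ext^i_{G_{n+1-k}}\big(\pi^{[k]},{}^{(k-1)}\pi'\big). \]
\end{conjecture}

The right hand side is the first page of the spectral sequence of the Bernstein--Zelevinsky filtration, so the conjecture says that this spectral sequence degenerates. It would reduce the Ext-branching law for Arthur type representations to Ext-groups between finite length representations of one group. It is known when $\pi$ or $\pi'$ is generic \cite[Theorem 7.4]{Ch22}.

To state our results, set
\[ P(A,B)=\sum_i\dim\Ext^i(A,B)\,t^i,\qquad \Pder(\pi,\pi')=\sum_kP\big(\pi^{[k]},{}^{(k-1)}\pi'\big). \]
Inequalities between polynomials are meant coefficientwise. One always has $P(\pi,\pi')\leq\Pder(\pi,\pi')$, and Conjecture \ref{conj} asserts equality. Let $u_\rho(a,b)$ be the Speh representation in which $a$ and $b$ are the dimensions of the Deligne and the Arthur $\mathrm{SL}_2$ respectively.

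\begin{theorem}[=Theorem \ref{thm main}] \label{thm intro main}
Let $\rho$ be a unitary cuspidal representation and let $a\geq 2$. Let
\[ \pi=u_\rho(a,2)\times u_\rho(a-1,1)\times\sigma,\qquad \pi'=u_\rho(a,1)\times u_\rho(1,a)\times\sigma'. \]
Here $\sigma,\sigma'$ are (possibly empty) products of unitary characters of $G_1$, all distinct from each other and from $\rho$, such that $\deg\pi=\deg\pi'+1$. Then
\[ P(\pi,\pi')=t^{a-2}(1+2t+t^2),\qquad \Pder(\pi,\pi')=t^{a-2}(1+3t+2t^2). \]
\end{theorem}

\begin{example} \label{ex}
Let $\mathbf 1_m$ and $\St_m$ be the trivial and the Steinberg representation of $G_m$. Take $\pi=u_{\mathbf 1_1}(2,2)\times\mathbf 1_1$ on $G_5$ and $\pi'=\St_2\times\mathbf 1_2$ on $G_4$. In degrees $0,1,2$, the groups $\Ext^i_{G_4}(\pi,\pi')$ have dimensions $1,2,1$. Conjecture \ref{conj} predicts $1,3,2$.
\end{example}

The two sides can be arbitrarily far apart:

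\begin{theorem}[=Theorem \ref{thm several}] \label{thm intro several}
Let $r\geq1$ and $n\geq 5r-1$. There are Arthur type representations $\pi$ of $G_{n+1}$ and $\pi'$ of $G_n$, with Iwahori-fixed vectors, such that
\[ P(\pi,\pi')\leq(1+t)^{2r},\qquad \Pder(\pi,\pi')=(1+t)^r(1+2t)^r. \]
\end{theorem}

So the formula fails in all the degrees $1,\dots,2r$ at once. In degree $2r$ it predicts dimension $2^r$ for a space of dimension at most one. We also show that Example \ref{ex} has the smallest possible rank, which decides the conjecture for each $n$:

\begin{theorem}[=Corollary \ref{cor rank}]
Conjecture \ref{conj} holds for all Arthur type representations of $G_{n+1}$ and $G_n$ if and only if $n\leq3$. For every $n\geq4$ it fails for $i=1$.
\end{theorem}

We now explain the method, which comes from Chan's study of the product functor \cite{Ch24}. That work analyses extensions by passing to standard modules. Different standard modules are Ext-orthogonal, and what remains is a self-extension problem for a product of equal factors. There, full faithfulness of the product functor shows that a big derivative is irreducible. For a discrete series $\delta$, it says that the big derivative of $\delta\times\delta$ with respect to $\delta$ is one copy of $\delta$, although the geometric lemma offers two.

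We apply these two steps to the derived functors of the big derivative. Following \cite{Ch22}, we first remove the factor $u_\rho(a,2)$ from $\pi$, at the cost of taking a derived big derivative of $\pi'$. We then resolve $\pi'$ by duals of standard modules. Orthogonality computes every term but the last. The last term contains $\delta\times\delta$, and there the irreducibility of the big derivative halves the expected contribution. The resulting upper bound on $P(\pi,\pi')$ is smaller than $\Pder(\pi,\pi')$.

The closest recent work is that of Qadri \cite{Qa25} and Chan--Qadri \cite{CQ26}, who prove non-vanishing results for $\Ext^*_{G_n}(\pi,\pi')$. The second paper does so by extending results on the product functor to higher Ext-groups. Chan--Zhou \cite{CZ26} compute Ext-groups between Arthur type modules of one graded Hecke algebra. These works do not give the dimensions in Theorem \ref{thm intro main}, and we know of no earlier counterexample to Conjecture \ref{conj}. We do not answer the question in \cite[Remark 5.8]{GGP20} of exactly when $\Ext^*_{G_n}(\pi,\pi')\neq0$. Our results also leave open whether this happens exactly when $\Pder(\pi,\pi')\neq 0$.

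\section{Notations}

\subsection{Basic notations}

Representations are smooth and complex, and $\Ext$ is taken in the category of all smooth representations. We write $\deg A=n$ for a representation $A$ of $G_n$, and $\times$ for normalized parabolic induction. The \emph{support} of a representation of finite length is the set of cuspidal representations in the cuspidal supports of its composition factors. The \emph{exponent} of $\nu^c\rho$, with $\rho$ unitary cuspidal and $c$ real, is $c$.

For a segment $\Delta=[x,y]_\rho$, let $\langle\Delta\rangle$ be the simple submodule and $\St(\Delta)$ the simple quotient of $\nu^x\rho\times\cdots\times\nu^y\rho$ \cite{Ze80}. Both are the trivial representation of $G_0$ if $\Delta$ is empty. For $\rho$ unitary and $\Delta=[\frac{1-a}2,\frac{a-1}2]_\rho$, the Speh representation $u_\rho(a,b)$ is the simple quotient of
\[ \nu^{(b-1)/2}\St(\Delta)\times\cdots\times\nu^{(1-b)/2}\St(\Delta). \]
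Thus $u_\rho(a,1)=\St(\Delta)$ and $u_\rho(1,a)=\langle\Delta\rangle$. An \emph{Arthur type} representation is a product of Speh representations. It is irreducible and unitary.

\subsection{Jacquet functors and Ext-groups} \label{ss jacquet}

Let $M_N$ and $M_{N^-}$ be the normalized Jacquet modules of $M$ for a standard parabolic subgroup with two blocks and for its opposite. Frobenius reciprocity and second adjointness give
\[ \Ext^i(M,A\times B)\cong\Ext^i(M_N,A\boxtimes B),\qquad \Ext^i(A\times B,M)\cong\Ext^i(A\boxtimes B,M_{N^-}). \]
The non-zero Jacquet modules of $\St([x,y]_\rho)$ are
\begin{equation} \label{eq jacquet}
\begin{aligned}
\St([x,y]_\rho)_N&=\St([c+1,y]_\rho)\boxtimes\St([x,c]_\rho),\\
\St([x,y]_\rho)_{N^-}&=\St([x,c]_\rho)\boxtimes\St([c+1,y]_\rho).
\end{aligned}
\end{equation}

Irreducible representations with different cuspidal supports have no Ext-groups between them. We use two standard consequences of this, the geometric lemma and the K\"unneth formula.
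\begin{enumerate}
\item[(S1)] Let $A$ and $M$ have finite length. Suppose that the support of each composition factor of $A$ contains a cuspidal representation outside the support of $M$. Then $\Ext^*(A\times B,M)=0$ for every smooth $B$.
\item[(S2)] Let $\rho_1,\dots,\rho_r$ be distinct unitary cuspidal representations. Let $A_j,B_j$ have finite length, equal degree, and support in $\{\nu^c\rho_j:c\in\frac12\mathbb Z\}$. Then $A_1\times\cdots\times A_r$ does not depend on the order of the factors, and
\[ P(A_1\times\cdots\times A_r,\,B_1\times\cdots\times B_r)=\prod_jP(A_j,B_j). \]
\end{enumerate}

\subsection{Derivatives} \label{ss derivatives}

The right derivatives are those of \cite{BZ77}. The left derivatives are their conjugates under $g\mapsto{}^tg^{-1}$ \cite{CS21}. The Leibniz rule says that $(A\times B)^{(k)}$ has a filtration with layers $A^{(i)}\times B^{(k-i)}$, and likewise on the left.

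Let $m=\deg\rho$. Apart from those of order zero, the non-zero derivatives of the representations attached to a segment are \cite{Ze80}
\begin{align*}
\St([x,y]_\rho)^{(jm)}&=\St([x+j,y]_\rho),& \langle[x,y]_\rho\rangle^{(m)}&=\langle[x,y-1]_\rho\rangle,\\
{}^{(jm)}\St([x,y]_\rho)&=\St([x,y-j]_\rho),& {}^{(m)}\langle[x,y]_\rho\rangle&=\langle[x+1,y]_\rho\rangle,
\end{align*}
where $1\leq j\leq y-x+1$. For $u=u_\rho(a,2)$, the derivatives of ladder representations \cite{LM14} give:
\begin{equation} \label{eq speh}
\begin{gathered}
u^{[k]}=0\text{ for }k>am,\qquad u^{[am]}=u_\rho(a,1),\\
\text{for $k<am$, each composition factor of $u^{[k]}$ has $\nu^{(a+1)/2}\rho$ in its support.}
\end{gathered}
\end{equation}

\subsection{Results on restriction}

We need three known results.

\begin{lemma}[{\cite{BZ77}, \cite[Section 2]{CS21}}] \label{lem BZ}
Let $\pi$ and $\pi'$ be finite length representations of $G_{n+1}$ and $G_n$. There is a filtration $\pi|_{G_n}=V_1\supset V_2\supset\cdots\supset V_{n+2}=0$ such that, for all $i$ and $k$,
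\[ \Ext^i_{G_n}(V_k/V_{k+1},\pi')\cong\Ext^i_{G_{n+1-k}}\big(\pi^{[k]},{}^{(k-1)}\pi'\big). \]
\end{lemma}

In particular $P(\pi,\pi')=\Pder(\pi,\pi')$ if at most one $k$ contributes to $\Pder(\pi,\pi')$.

\begin{lemma}[{\cite[Section 5]{Ch22}, see also \cite[Section 4]{Qa25}}] \label{lem coarse}
Let $\pi_0$ be a representation of positive degree $l$. There are representations $\Pi_k(\pi_0)$ of $G_{l+k-1}$, for $k\geq0$, with the following property. For every representation $A$ of $G_{n+1-l}$, the restriction $(A\times\pi_0)|_{G_n}$ has a filtration with layers
\[ A^{[k]}\times\Pi_k(\pi_0),\qquad 0\leq k\leq\deg A, \]
in which the layers with larger $k$ lie lower.
\end{lemma}

The point of Lemma \ref{lem coarse} is that $\Pi_k(\pi_0)$ does not depend on $A$.

A \emph{standard module} is a product of essentially square-integrable representations with non-increasing central exponents. A \emph{costandard module} is the smooth dual of a standard module, that is, such a product with non-decreasing central exponents.

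\begin{theorem}[{\cite[Theorem 1.1]{Ch23}}] \label{thm standard}
If $A$ is a standard module of $G_{n+1}$ and $B$ is a costandard module of $G_n$, then $P(A|_{G_n},B)=1$.
\end{theorem}

\section{Higher big derivatives} \label{s big}

In this section we fix a segment $\Delta=[x,y]_\rho$ with $a\geq1$ elements. We set $\delta=\St(\Delta)$, $z=\langle\Delta\rangle$ and $d=\deg\delta$.

\subsection{Ext-groups of a discrete series}

A discrete series has no higher self-extensions among the representations with its central character \cite{Me06,OS13}. Since the centre of $G_d$ has split rank one,
\begin{equation} \label{eq self}
P(\delta,\delta)=1+t.
\end{equation}
The non-split self-extension is $\delta\otimes\left(\begin{smallmatrix}1&\log\nu\\0&1\end{smallmatrix}\right)$. It has no central character.

The next lemma is the form of the orthogonality of standard modules that we need (cf.\ \cite[Lemma 5.4]{Ch24}).

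\begin{lemma} \label{lem orth}
Let $x\leq c<y$. For every finite length $B$ of the appropriate degree,
\[ \Ext^*_{G_d}\big(\delta,\St([x,c]_\rho)\times B\big)=0. \]
\end{lemma}

\begin{proof}
Apply Frobenius reciprocity. By \eqref{eq jacquet}, the first factor of $\delta_N$ is supported on a proper final part of $\Delta$. Its support does not contain $\nu^x\rho$, while that of $\St([x,c]_\rho)$ does.
\end{proof}

\subsection{A resolution by costandard modules} \label{ss resolution}

For $I\subset\{1,\dots,a-1\}$, cut $\Delta$ after its $i$-th element for each $i\in I$. Let $\Delta_1,\dots,\Delta_s$ be the pieces in increasing order, and put
\[ \nabla_I=\St(\Delta_1)\times\cdots\times\St(\Delta_s). \]
This is a costandard module, and $\nabla_\emptyset=\delta$. The natural surjections $\nabla_I\to\nabla_{I\setminus\{i\}}$, with the usual signs, give an exact sequence
\begin{equation} \label{eq resolution}
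0\to z\to C^0\to C^1\to\cdots\to C^{a-1}=\delta\to0,\qquad C^p=\bigoplus_{|I|=a-1-p}\nabla_I.
\end{equation}
Indeed, by \cite[Section 2]{Ze80} the module $C^0$ is multiplicity free. Its composition factors are indexed by the subsets $J$ of $\{1,\dots,a-1\}$, in such a way that $J$ occurs in $\nabla_I$ exactly when $J\subset I$. So each $J$ contributes an acyclic complex, except the full set, which corresponds to $z$. Resolutions of this kind were used to compute Ext-groups in \cite{Or05,Da06}.

By Lemma \ref{lem orth}, $\Ext^*(\delta,\nabla_I)=0$ for $I\neq\emptyset$. Hence \eqref{eq self} and \eqref{eq resolution} give
\begin{equation} \label{eq delta z}
P(\delta,z)=t^{a-1}(1+t).
\end{equation}

\subsection{A long exact sequence}

\begin{definition}
For a finite length representation $M$ of $G_n$, let $R\DD(M)=\RHom_{G_d}(\delta,M_{N^-})$, where the Jacquet module is taken for $G_d\times G_{n-d}$. This is a complex of representations of $G_{n-d}$, and we denote its cohomology by $\DD^j(M)$. It is zero if $n<d$. We define $R\DD$ on bounded complexes in the same way.
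\end{definition}

The functor $\DD^0$ is the big derivative of \cite{Ch24}. One can compute $R\DD$ from a resolution of $\delta$ by finitely generated projective representations. Second adjointness gives, for every smooth $\Pi$,
\begin{equation} \label{eq adjunction}
\RHom_{G_n}(\delta\times\Pi,M)\cong\RHom_{G_{n-d}}(\Pi,R\DD(M)).
\end{equation}
If the support of a finite length representation $M'$ is disjoint from $\Delta$, then only one layer of the geometric lemma contributes, and
\begin{equation} \label{eq spectator}
R\DD(M\times M')\cong R\DD(M)\times M'.
\end{equation}
Both isomorphisms are natural in $M$.

\begin{lemma} \label{lem les}
For $M$ of finite length there is a long exact sequence
\[ \cdots\to\Ext^j(\delta,\delta)\otimes M\to\DD^j(\delta\times M)\to\delta\times\DD^j(M)\to\Ext^{j+1}(\delta,\delta)\otimes M\to\cdots. \]
Its first map comes from a natural embedding $\delta\boxtimes M\hookrightarrow(\delta\times M)_{N^-}$.
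\end{lemma}

\begin{proof}
By the geometric lemma and \eqref{eq jacquet}, $(\delta\times M)_{N^-}$ has layers indexed by $c=y,y-1,\dots,x-1$, from bottom to top. In the layer $c$, the factor $\delta$ contributes $\St([x,c]_\rho)$ to $G_d$.

The bottom layer is $\delta\boxtimes M$. For $x\leq c<y$, the layer has a finite filtration by representations $(\St([x,c]_\rho)\times B)\boxtimes B'$, so $\Ext^*_{G_d}(\delta,-)$ vanishes on it by Lemma \ref{lem orth}. The top layer is obtained from $M_{N^-}$ by applying the exact functor $\delta\times-$ to the second factor, so it contributes $\delta\times\DD^j(M)$.
\end{proof}

\begin{proposition} \label{prop big}
\leavevmode
\begin{enumerate}
\item If $R\DD(M)=0$, then the natural map $\RHom(\delta,\delta)\otimes M\to R\DD(\delta\times M)$ is an isomorphism. This applies to $M=\nabla_I$ for $I\neq\emptyset$.
\item We have $\DD^0(\delta\times\delta)\cong\DD^1(\delta\times\delta)\cong\delta$, and $\DD^j(\delta\times\delta)=0$ for $j\geq2$.
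\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas \ref{lem les} and \ref{lem orth}. For (2), Lemma \ref{lem les} and \eqref{eq self} give the vanishing for $j\geq 2$ and an exact sequence
\[ 0\to\delta\to\DD^0(\delta\times\delta)\to\delta\xrightarrow{\ \partial\ }\delta\to\DD^1(\delta\times\delta)\to\delta\to0. \]
It suffices to show $\partial\neq0$, that is, that $E=\DD^0(\delta\times\delta)$ is irreducible. This is a case of \cite[Lemma 11.3]{Ch24}, where it is deduced from the full faithfulness of the product functor. We include a direct check.

Suppose that $E$ is a self-extension of $\delta$. The centre of $G_{2d}$ acts by a character on $\delta\boxtimes E\subset(\delta\times\delta)_{N^-}$, so $E$ has a central character. By the description of the non-split self-extension after \eqref{eq self}, $E\cong\delta\oplus\delta$. Then \eqref{eq adjunction} gives $\dim\mathrm{End}(\delta\times\delta)=\dim\Hom(\delta,E)=2$. This contradicts the irreducibility of $\delta\times\delta$.
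\end{proof}

\section{Ext-groups between the derivatives} \label{s derivative side}

In this section and the next, $\rho,a,\sigma,\sigma',\pi,\pi'$ are as in Theorem \ref{thm intro main}. Put $n=\deg\pi'$, $m=\deg\rho$, $x=\frac{1-a}2$ and $y=\frac{a-1}2$. We use the notations of Section \ref{s big} for $\Delta=[x,y]_\rho$, and set
\[ u=u_\rho(a,2),\qquad \pi_0=u_\rho(a-1,1)\times\sigma,\qquad \delta_+=\St([x+1,y]_\rho),\qquad z_+=\langle[x+1,y]_\rho\rangle. \]
Then $\pi=u\times\pi_0$, $\pi'=\delta\times z\times\sigma'$ and $\nu^{1/2}u_\rho(a-1,1)=\delta_+$.

\begin{proposition} \label{prop derivative side}
The polynomial $P(\pi^{[k]},{}^{(k-1)}\pi')$ is non-zero for exactly two values $k_1<k_2$ of $k$. It equals $t^{a-2}(1+t)^2$ for $k_1$ and $t^{a-1}(1+t)$ for $k_2$.
\end{proposition}

\begin{proof}
We decompose both derivatives according to cuspidal support, and keep only the supports that occur on both sides. In a Leibniz layer with such a support, $\sigma$ and $\sigma'$ have been differentiated completely. By \eqref{eq speh}, $u$ appears through $u^{[d]}=\delta$, since $\nu^{(a+1)/2}\rho$ is not in the support of $\pi'$. So the layers to consider are
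\begin{align*}
&\delta\times\St([x+1+j,y]_\rho),&&0\leq j\leq a-1,&&\text{for }\pi,\\
&\St([x,y-l]_\rho)\times\langle[x+\epsilon,y]_\rho\rangle,&&0\leq l\leq a,\ \epsilon\in\{0,1\},&&\text{for }\pi'.
\end{align*}
Each occurs once, and the first one occurs in $\pi^{[k]}$ for $k=d+jm+\deg\sigma$.

The cuspidal support of the first layer contains $\nu^x\rho$ exactly once. If $\epsilon=0$, equality of the supports therefore forces $l=a$, and then $j=a-1$. If $\epsilon=1$, it forces $l<a$ and $[x+1+j,y]_\rho=[x+1,y-l]_\rho$. The latter means $j=l=0$ or $j=l=a-1$. So only $j=0$ and $j=a-1$ can contribute. Let $k_1$ and $k_2$ be the corresponding values of $k$.

For $k_1$, the two components are $\delta\times\delta_+$ and $\delta\times z_+$. We have $R\DD(z_+)=0$ because $\deg z_+<d$. By \eqref{eq adjunction}, Proposition \ref{prop big}(1), and \eqref{eq delta z} for the segment $[x+1,y]_\rho$,
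\[ P(\delta\times\delta_+,\delta\times z_+)=P(\delta,\delta)\,P(\delta_+,z_+)=t^{a-2}(1+t)^2. \]

For $k_2$, the component of $\pi^{[k_2]}$ is $\delta$. The component of ${}^{(k_2-1)}\pi'$ has the two layers $z$ and $\nu^x\rho\times z_+$. The second contributes nothing by Lemma \ref{lem orth}. The first contributes $t^{a-1}(1+t)$ by \eqref{eq delta z}.
\end{proof}

\section{Ext-groups for the restriction}

\subsection{Removing a Speh representation}

We state the reduction, which is the one used in \cite{Ch22}, in a form that also covers Section \ref{s several}.

\begin{lemma} \label{lem reduction}
Let $S$ be a finite set of cuspidal representations, and let $\lambda$ be an irreducible generic unitary representation of positive degree which is tempered. Let $U$ be irreducible, with highest non-zero derivative of order $e\geq2$. Suppose that, for $k<e$, the support of each composition factor of $U^{[k]}$ is not contained in $S$. Choose a unitary cuspidal representation $\tau$ of $G_e$ with $\nu^{1/2}\tau\notin S$, and put $\Pi=\Pi_e(\lambda)$. Then, for finite length $M$ and $M'$ of the appropriate degrees with support in $S$, there are natural isomorphisms
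\[ \RHom(U\times\lambda,M)\cong\RHom(U^{[e]}\times\Pi,M),\qquad \RHom(\Pi,M')\cong\RHom(\tau\times\lambda,M'). \]
If $M'$ is costandard, then $P(\Pi,M')=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem coarse}, $U^{[e]}\times\Pi$ is a submodule of the restriction of $U\times\lambda$. The other layers have no Ext-groups with $M$ by (S1). In the same way, $\Pi$ is a submodule of the restriction of $\tau\times\lambda$. The quotient is $\nu^{1/2}\tau\times\Pi_0(\lambda)$, to which (S1) applies. Finally $\tau\times\lambda$ is tempered, hence standard, so the last assertion follows from Theorem \ref{thm standard}.
\end{proof}

By \eqref{eq speh}, Lemma \ref{lem reduction} applies with $U=u$, $e=d$, $\lambda=\pi_0$ and $S$ the support of $\pi'$. Fix $\tau$ and $\Pi$ accordingly. Let $M$ be a bounded complex of finite length representations of $G_{2d}$ with support in $\Delta$. Combining the lemma with \eqref{eq adjunction} and \eqref{eq spectator} gives
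\begin{equation} \label{eq reduction}
\RHom_{G_n}(\pi,M\times\sigma')\cong\RHom_{G_{n-d}}(\Pi,R\DD(M)\times\sigma').
\end{equation}
Each $\nabla_I\times\sigma'$ is costandard, since the factors of $\sigma'$ can be moved into position by (S2). Hence
\begin{equation} \label{eq one}
P(\Pi,\nabla_I\times\sigma')=1\quad\text{for all }I.
\end{equation}

\subsection{An upper bound}

Let $T$ be the complex $C^0\to\cdots\to C^{a-2}$ obtained from \eqref{eq resolution} by deleting the last term. We use the notation $P$ for complexes as well.

\begin{lemma} \label{lem T}
We have $P(\Pi,T\times\sigma')=t^{a-2}$.
\end{lemma}

\begin{proof}
We first compute $P(\Pi,z\times\sigma')=P(\tau\times\pi_0,z\times\sigma')$ by Lemma \ref{lem BZ}. In a contributing layer, $\tau$, $\sigma$ and $\sigma'$ have been differentiated completely. What remains is some $\St([x+1+j,y]_\rho)$ on one side, and $z$ or $z_+$ on the other. The supports agree only for the pair $\delta_+,z_+$. So
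\[ P(\Pi,z\times\sigma')=P(\delta_+,z_+)=t^{a-2}+t^{a-1}. \]
By \eqref{eq one}, this is the Poincar\'e polynomial of the complex $\Hom(\Pi,C^\bullet\times\sigma')$. The last term of that complex is one-dimensional, and its cohomology in degree $a-1$ is non-zero. Thus the last differential is zero. Deleting the last term therefore removes exactly the summand $t^{a-1}$.
\end{proof}

\begin{proposition} \label{prop upper}
We have $P(\pi,\pi')\leq t^{a-2}(1+t)^2$.
\end{proposition}

\begin{proof}
The complex $\delta\times C^\bullet\times\sigma'$ resolves $\pi'$. Its last term $\delta\times\delta\times\sigma'$, in degree $a-1$, is a subcomplex with quotient $\delta\times T\times\sigma'$. Hence
\[ P(\pi,\pi')\leq P(\pi,\delta\times T\times\sigma')+t^{a-1}P(\pi,\delta\times\delta\times\sigma'). \]
All the terms of $T$ are sums of modules $\nabla_I$ with $I\neq\emptyset$. By Proposition \ref{prop big}(1), $R\DD(\delta\times T)\cong\RHom(\delta,\delta)\otimes T$. So \eqref{eq reduction} and Lemma \ref{lem T} give
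\[ P(\pi,\delta\times T\times\sigma')=(1+t)\,t^{a-2}. \]
By Proposition \ref{prop big}(2), $R\DD(\delta\times\delta)$ has cohomology $\delta$ in degrees $0$ and $1$ only. So \eqref{eq reduction} and \eqref{eq one} give $P(\pi,\delta\times\delta\times\sigma')\leq1+t$. Adding the two contributions proves the claim.
\end{proof}

\subsection{The exact dimensions}

\begin{theorem} \label{thm main}
We have $P(\pi,\pi')=t^{a-2}(1+t)^2$ and $\Pder(\pi,\pi')=t^{a-2}(1+t)(1+2t)$.
\end{theorem}

\begin{proof}
The second formula is Proposition \ref{prop derivative side}. Put $E_s^i=\Ext^i(\pi^{[k_s]},{}^{(k_s-1)}\pi')$ for $s=1,2$. Only these two layers contribute in Lemma \ref{lem BZ}, so there is a long exact sequence
\[ \cdots\to E_1^i\to\Ext^i_{G_n}(\pi,\pi')\to E_2^i\to E_1^{i+1}\to\cdots. \]
The spaces $E_2^i$ live in degrees $a-1$ and $a$, and $E_1^{a+1}=0$. So the only connecting map that can be non-zero is $E_2^{a-1}\to E_1^a$, between two one-dimensional spaces. If it were zero, we would have $P(\pi,\pi')=\Pder(\pi,\pi')$, contradicting Proposition \ref{prop upper}. It is therefore an isomorphism, and
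\[ P(\pi,\pi')=\Pder(\pi,\pi')-t^{a-1}-t^a=t^{a-2}(1+t)^2. \qedhere \]
\end{proof}

\begin{remark}
The cancellation comes from the map $\partial$ in the proof of Proposition \ref{prop big}. Counting only the layers of the geometric lemma would bound $P(\pi,\delta\times\delta\times\sigma')$ by $2(1+t)$. The bound in Proposition \ref{prop upper} would then be exactly $\Pder(\pi,\pi')$.
\end{remark}

\section{Several cuspidal lines} \label{s several}

Let $r\geq1$ and $n\geq5r-1$. Choose distinct unramified unitary characters $\chi_1,\dots,\chi_r$ of $G_1$. Let $\sigma$ and $\sigma'$ be products of $n+1-5r$ and $n-4r$ further unramified unitary characters, all distinct. Put
\[ u_j=u_{\chi_j}(2,2),\qquad \delta_j=u_{\chi_j}(2,1),\qquad z_j=u_{\chi_j}(1,2), \]
and
\[ \pi=\prod_{j=1}^r(u_j\times\chi_j)\times\sigma,\qquad \pi'=\prod_{j=1}^r(\delta_j\times z_j)\times\sigma'. \]
These are Arthur type representations of $G_{n+1}$ and $G_n$ with Iwahori-fixed vectors.

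\begin{theorem} \label{thm several}
We have $P(\pi,\pi')\leq(1+t)^{2r}$ and $\Pder(\pi,\pi')=(1+t)^r(1+2t)^r$.
\end{theorem}

\begin{proof}
We begin with $\Pder$. In a contributing component, $\sigma$ and $\sigma'$ have been differentiated completely. By the Leibniz rule, the component of $\pi^{[k]}$ with a given cuspidal support is then a product over $j$ of components of derivatives of $u_j\times\chi_j$. The same holds for $\pi'$ and $\delta_j\times z_j$. The cuspidal support determines $k$. By (S2) and Proposition \ref{prop derivative side} with $a=2$,
\[ \Pder(\pi,\pi')=\prod_j\Pder(u_j\times\chi_j,\delta_j\times z_j)=(1+t)^r(1+2t)^r. \]

For the upper bound, let $\nabla_j=\nu^{-1/2}\chi_j\times\nu^{1/2}\chi_j$, so that $0\to z_j\to\nabla_j\to\delta_j\to0$ is exact. For $J\subset\{1,\dots,r\}$, let $N_j=\delta_j$ if $j\in J$ and $N_j=\nabla_j$ otherwise. Then $\pi'$ has a resolution whose term of degree $p$ is the sum, over $|J|=p$, of
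\[ M_J=\prod_j(\delta_j\times N_j)\times\sigma'. \]
It thus suffices to prove $P(\pi,M_J)\leq(1+t)^r$ for each $J$.

By \eqref{eq speh} and the Leibniz rule, Lemma \ref{lem reduction} applies with $U=u_1\times\cdots\times u_r$, $e=2r$, $\lambda=\chi_1\times\cdots\times\chi_r\times\sigma$ and $S$ the support of $\pi'$. It gives
\[ P(\pi,M_J)=P(\delta_1\times\cdots\times\delta_r\times\Pi,\,M_J). \]
By Proposition \ref{prop big}, the derived big derivative of $\delta_j\times N_j$ with respect to $\delta_j$ has cohomology $N_j$ in degrees $0$ and $1$, and no other cohomology. We now remove $\delta_1,\dots,\delta_r$ one at a time, using \eqref{eq adjunction}, \eqref{eq spectator} and (S2). Each step costs a factor of at most $1+t$, so
\[ P(\pi,M_J)\leq(1+t)^r\,P(\Pi,N_1\times\cdots\times N_r\times\sigma'). \]
The last representation is costandard after reordering its factors. So the last factor equals $1$ by Lemma \ref{lem reduction}.
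\end{proof}

\section{Some cases in which the conjecture holds}

In this section, $\pi$ and $\pi'$ are arbitrary Arthur type representations of $G_{n+1}$ and $G_n$. We call $k$ \emph{matching} if some composition factor of $\pi^{[k]}$ has the same cuspidal support as some composition factor of ${}^{(k-1)}\pi'$. If at most one $k$ is matching, Conjecture \ref{conj} holds for the pair by Lemma \ref{lem BZ}.

\subsection{Large Arthur $\mathrm{SL}_2$}

Our counterexamples involve factors $u_\rho(a,b)$ with $a\geq b$. This cannot be avoided.

\begin{proposition}
Conjecture \ref{conj} holds if every Speh factor $u_\rho(a,b)$ of $\pi$ and $\pi'$ has $a<b$.
\end{proposition}

\begin{proof}
The representation $u_\rho(a,b)$ is a subquotient of the product of the $\nu^cu_\rho(1,b)$ for $c=\frac{1-a}2,\frac{3-a}2,\dots,\frac{a-1}2$. So the cuspidal support of a composition factor of $\pi^{[k]}$ arises from a fixed list of segments by deleting the last element of some of them. For ${}^{(k-1)}\pi'$, one deletes first elements from another fixed list.

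Since $a<b$, each resulting segment $[v,w]_\rho$ has $v\leq\frac12$ and $w\geq0$. It therefore contains $\rho$ or $\nu^{1/2}\rho$, according to its cuspidal line. A multiset sum of segments through a common point determines the multiset of their first elements and the multiset of their last elements, and conversely. For a matching $k$, the first elements are prescribed by $\pi$ and the last elements by $\pi'$. This determines the common support, and hence $k$.
\end{proof}

\subsection{Small rank}

\begin{proposition} \label{prop small}
Conjecture \ref{conj} holds if $n\leq3$.
\end{proposition}

\begin{proof}
By \cite[Theorem 7.4]{Ch22}, we may assume that neither representation is generic. Then $n\in\{2,3\}$, and $\pi'$ is $u_\chi(1,n)$ or $u_\chi(1,2)\times\chi'$ for unitary characters $\chi,\chi'$. All its exponents lie in $[-1,1]$. We show that at most one $k$ is matching.
\begin{itemize}
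\item Case 1: $\pi$ has a factor $u_\rho(a,b)$ with $a+b\geq4$. As $\pi$ is not generic, it is one of
\[ u_\eta(1,3),\quad u_\eta(1,4),\quad u_\eta(2,2),\quad u_\eta(1,3)\times\eta', \]
for unitary characters $\eta,\eta'$. After the twist by $\nu^{1/2}$, the non-generic factor has an exponent at least $\frac32$, which only its highest derivative removes. This determines $k$ in the first three cases. In the last case $k\in\{1,2\}$. For $k=1$ the remaining layer is $u_\eta(1,2)\times\nu^{1/2}\eta'$, whose central character is not unitary, unlike that of $\pi'$. So only $k=2$ can be matching.
\item Case 2: all the factors of $\pi$ have $a+b\leq3$. Then all exponents of $\pi^{[k]}$ are non-negative. Moreover $\pi$ has a factor $u_\rho(1,2)$, which contributes the exponent $0$ to each composition factor of $\pi^{[k]}$. The non-generic factor of $\pi'$ has a negative exponent, so it must be differentiated. If $\pi'=u_\chi(1,n)$, this forces $k=2$. Otherwise $k\in\{2,3\}$, and ${}^{(2)}\pi'=\nu^{1/2}\chi$ does not have the exponent $0$. So again only $k=2$ can be matching. \qedhere
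\end{itemize}
\end{proof}

\begin{corollary} \label{cor rank}
Conjecture \ref{conj} holds for all Arthur type representations of $G_{n+1}$ and $G_n$ if and only if $n\leq3$. For $i\geq1$, it fails in degree $i$ whenever $n\geq5\lceil i/2\rceil-1$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop small} with Theorem \ref{thm several} for $r=\lceil i/2\rceil$. For $1\leq i\leq2r$, the coefficient of $t^i$ in $(1+t)^r(1+2t)^r$ is larger than $\binom{2r}{i}$.
\end{proof}

\end{document}
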